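\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\dF}{\dot{F}}
\newcommand{\dA}{\dot{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cE}{\overline{\mathcal{E}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diag}{diag}

\title{The Maximal Order of Unconditionally Strong Stability Preserving
Two-Derivative Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit two-derivative Runge--Kutta methods can be strong stability preserving
(SSP) for every step size, provided that the second derivative is dissipative
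when taken with a negative sign. Such methods are known up to order four, and
their maximal order has been an open problem. We solve this problem. The maximal order is
six for diagonally implicit methods and seven for fully implicit methods. We
also prove that two-derivative implicit-explicit methods whose SSP step size is
independent of the stiff term exist with order four, which is the largest
possible. Finally, we show that there is no order barrier if the SSP coefficient
is only required to exceed a given finite value.
\end{abstract}

\section{Introduction}

\subsection{Strong stability preservation}
Let $F$ be a smooth vector field on a finite-dimensional space, and let
$\|\cdot\|$ be a convex functional, for example a norm or the total variation.
We study one-step methods for
\begin{equation}\label{ode}
u'=F(u)
\end{equation}
whose approximations $u^n\approx u(nh)$ satisfy $\|u^n\|\le\|u^{n-1}\|$. The
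usual hypothesis on the problem is the forward Euler condition
\begin{equation}\label{FE}
\|u+\tau F(u)\|\le\|u\|\qquad\text{for all $u$ and } 0\le\tau\le\tau_0 .
\end{equation}
A \emph{strong stability preserving} (SSP) method inherits this monotonicity for
$h\le\C\tau_0$, where $\C$ is its SSP coefficient.

In a stiff problem $\tau_0$ is very small, so one would like to have
$\C=\infty$. A Runge--Kutta method with this property has order at most one
\cite{spijker,kraaijevanger}. Indeed, it was proved recently that $\C\le 2s$ for
all $s$-stage methods of order two or more \cite{weng,gottlieb2026}.

\subsection{The negative derivative as a downwind operator}
Ketcheson \cite{ketcheson} found a way around such restrictions. He paired $F$
with a downwind operator, which approximates $-F$ and also satisfies \eqref{FE},
so that negative coefficients become admissible. He then let a stage depend
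implicitly on a stage that lies \emph{later} in time. This gave second order
methods with arbitrarily large finite SSP coefficient. In the same paper he
obtained upper bounds by combining order conditions into sums whose terms all
have one sign.

Here we study a similar setting with a different companion operator. Write
$\dF=F'F$, so that $u''=\dF(u)$. Gottlieb, Grant, Hu and Shu \cite{GGHS}
introduced the \emph{backward derivative condition}
\begin{equation}\label{BD}
\|u-\tau^2\dF(u)\|\le\|u\|\qquad\text{for all $u$ and } 0\le\tau\le\tau_0 .
\end{equation}
For example, let $F(u)=(\Pi u-u)/\varepsilon$, where $\Pi$ is a linear
projection with $\|\Pi u\|\le\|u\|$. Then $\dF=-F/\varepsilon$, and both
\eqref{FE} and \eqref{BD} hold with $\tau_0=\varepsilon$. Relaxation terms in
kinetic equations provide nonlinear examples.

Under \eqref{FE} and \eqref{BD}, the authors of \cite{GGHS} obtained methods of
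orders two, three and four that are SSP for every step size. They also obtained
implicit-explicit (IMEX) methods of orders two and three whose step size is
restricted by the nonstiff term alone. See \cite{review} for a survey. As far as
we know, no one-step method of higher order has been published in either class,
and no upper bound on the order in the first. Our aim is to find the maximal
order in both classes.

\subsection{Two-derivative methods}
A two-derivative Runge--Kutta method is given by
\begin{equation}\label{butcher}
y_i=u^{n-1}+h\sum_{j=1}^s a_{ij}F(y_j)+h^2\sum_{j=1}^s\dot a_{ij}\dF(y_j),
\quad 1\le i\le s,\qquad u^n=y_s .
\end{equation}
If the update is not a stage, we append it as one. The method is
\emph{diagonally implicit} if $A=(a_{ij})$ and $\dA=(\dot a_{ij})$ are lower
triangular. It has order $p$ if its local error is $\Oh(h^{p+1})$ for every
smooth $F$.

As in the downwind theory of \cite{ketcheson}, we define $\C$ as the supremum of
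all $r>0$ for which the method can be written as
\begin{equation}\label{sspform}
y_i=v_iu^{n-1}+\sum_{j=1}^s\alpha_{ij}\Bigl(y_j+\frac hrF(y_j)\Bigr)
 +\sum_{j=1}^s\dot\alpha_{ij}\Bigl(y_j-\frac{h^2}{r^2}\dF(y_j)\Bigr),
\end{equation}
where the coefficients in each row are non-negative with sum one and
$I-\alpha-\dot\alpha$ is invertible. The inverse of this matrix is then
non-negative. Hence \eqref{FE} and \eqref{BD} imply $\|y_i\|\le\|u^{n-1}\|$ for
$h\le r\tau_0$. We call the method \emph{unconditionally SSP} if $\C=\infty$.

Set $y_0=u^{n-1}$. We say that a method is in \emph{resolvent form} if
\begin{equation}\label{res}
y_i=\sum_{j=0}^s p_{ij}y_j+h\,d_iF(y_i)-h^2e_i\dF(y_i),\qquad
p_{ij},d_i,e_i\ge0,\quad\sum_{j=0}^s p_{ij}=1,
\end{equation}
and $I-P$ is invertible, where $P=(p_{ij})_{i,j\ge1}$. The methods of
\cite{GGHS} have this form with $P$ strictly lower triangular.

The IMEX methods of \cite{GGHS} apply to $u'=H(u)+F(u)$, where $H$ is nonstiff
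and $\dF$ still denotes $F'F$. They read
\begin{equation}\label{imex}
y_i=\sum_{j<i}\bigl(p_{ij}y_j+h\,q_{ij}H(y_j)\bigr)+h\,d_iF(y_i)-h^2e_i\dF(y_i),
\qquad u^n=y_s,
\end{equation}
with non-negative coefficients, $\sum_jp_{ij}=1$, and $p_{ij}\ge rq_{ij}$ for
some $r>0$. Suppose that $F$ satisfies \eqref{FE} and \eqref{BD}, and that $H$
satisfies \eqref{FE} with $\tau_H$ in place of $\tau_0$. Then \eqref{imex} is
monotone for $h\le r\tau_H$, however small $\tau_0$ may be.

\section{Summary of main results}
We collect the theorems here and prove them in the sections that follow.

A Runge--Kutta method with $\C>0$ has order at most six \cite{kraaijevanger}.
Grant, Gottlieb and Seal \cite{GGS} proved the same bound for explicit
two-derivative methods under a Taylor series condition. Neither result covers
\eqref{res}, where the second derivative has negative coefficients. Our first
theorem gives the barriers for that case.

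\begin{thm}\label{thm:barrier}
An unconditionally SSP two-derivative Runge--Kutta method has order at most
seven. If it is diagonally implicit, its order is at most six.
\end{thm}

Our main result is that both bounds are attained. In particular, full
implicitness gains exactly one order.

\begin{thm}\label{thm:exist}
There is a diagonally implicit unconditionally SSP two-derivative Runge--Kutta
method of order six, and there is a fully implicit one of order seven.
\end{thm}

For $F=0$, an IMEX method \eqref{imex} is an explicit Runge--Kutta method with
positive SSP coefficient, and such a method has order at most four
\cite{kraaijevanger,ruuth}. It turns out that the stiff term causes no further
loss of order.

\begin{thm}\label{thm:imex}
There is an IMEX method \eqref{imex} of order four with $r>0$.
\end{thm}

One might suspect that Theorem~\ref{thm:barrier} comes from the signs of the
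coefficients alone. The last theorem shows that it depends on the requirement
$\C=\infty$.

\begin{thm}\label{thm:finite}
For every order $p$ and every finite $r$, there is a two-derivative Runge--Kutta
method of order at least $p$ with $\C\ge r$.
\end{thm}

Theorems \ref{thm:barrier}--\ref{thm:finite} are proved in Sections
\ref{sec:barrier}--\ref{sec:finite}, in that order. The last three are existence
theorems, and we make no attempt to keep the number of stages small.
Section~\ref{sec:discussion} lists some remaining questions.

\section{Order barriers}\label{sec:barrier}
In this section we prove Theorem~\ref{thm:barrier}. We first show that the
resolvent form is no restriction. This extends Kraaijevanger's description of
Runge--Kutta methods with $\C=\infty$ \cite{kraaijevanger}.

\begin{lem}\label{lem:form}
A method in resolvent form has $\C=\infty$. Conversely, a method with
$\C=\infty$ can be put in resolvent form after identical stages are merged. If it
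is diagonally implicit, $P$ can be taken strictly lower triangular.
\end{lem}

\begin{proof}
Add $(rd_i+r^2e_i)y_i$ to both sides of \eqref{res}. The matrix
$I-P+\diag(rd_i+r^2e_i)$ has a non-negative inverse, and solving with it gives
\eqref{sspform} for any $r>0$.

Conversely, suppose that \eqref{sspform} holds for a sequence $r\to\infty$, and
put $Q=I-\alpha-\dot\alpha$. Then $QA=\alpha/r$ and $Q\dA=-\dot\alpha/r^2$, so
$Q=(I+rA-r^2\dA)^{-1}$. Each $Q_{ii}$ is positive, since otherwise row $i$ of $Q$
would vanish. Dividing row $i$ by $Q_{ii}$ gives a substochastic matrix $P_r$
with zero diagonal. The matrices $(I-P_r)A$ and $-(I-P_r)\dA$ are non-negative,
with off-diagonal entries at most $1/r$ and $1/r^2$ respectively. Along a
subsequence $P_r\to P$, and
\[
(I-P)A=\diag(d_i),\qquad (I-P)\dA=-\diag(e_i),\qquad d_i,e_i\ge0 .
\]
If $I-P$ is invertible, this is \eqref{res}. For a diagonally implicit method
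$Q$ is lower triangular, so $P$ is strictly lower triangular and we are done.

If $I-P$ is singular, there is a set $J$ of at least two stages on which $P$ is
stochastic and irreducible. Multiplying the two identities by its stationary
vector shows that $d_i=e_i=0$ on $J$. Every column of $A$ and $\dA$ is therefore
fixed by $P$ on $J$, and hence constant there. So two stages are identical.

Merging them preserves \eqref{sspform}. To see this, note that $Q$ is invertible
exactly when every stage is joined to $u^{n-1}$ by a path of positive
coefficients, and keep the equation of the stage with the shorter path. Induction
on $s$ completes the proof.
\end{proof}

For a method in resolvent form, define the abscissae and moments by
\[
c_0=0,\qquad c_i=\sum_jp_{ij}c_j+d_i\ge0,\qquad m_k(i)=\sum_jp_{ij}(c_i-c_j)^k .
\]
Note that $m_1(i)=d_i$. A related probabilistic reading of SSP coefficients is
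used in \cite{weng,gottlieb2026}.

Apply the method to $t'=1$, $x'=kt^{k-1}$ with zero initial data. Write the
$x$-component of stage $i$ as $h^2(c_i^2+\sigma_i)$ when $k=2$, and as
$h^3(c_i^3+\theta_i)$ when $k=3$. Expanding about $c_i$ gives
$\sigma_0=\theta_0=0$ and
\begin{align}
\sigma_i&=\sum_jp_{ij}\sigma_j+m_2(i)-2e_i,\label{sigma}\\
\theta_i&=\sum_jp_{ij}\theta_j+3c_i\bigl(m_2(i)-2e_i\bigr)-m_3(i).\label{theta}
\end{align}

The proof of the theorem combines order conditions into sums of squares. This
device is classical for Runge--Kutta methods \cite{kraaijevanger} and is also
used in \cite{GGS}.

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Put the method in resolvent form and let $\pi$ be the last row of $(I-P)^{-1}$.
Then
\[
u^n=u^{n-1}+h\sum_i\pi_id_iF(y_i)-h^2\sum_i\pi_ie_i\dF(y_i).
\]
Stages with $\pi_i=0$ have no influence on $y_s$, so we may assume $\pi>0$.

Add to the test problem above the equation $z'=g(t)(x-t^k)^2$, $z(0)=0$, whose
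solution is $z=0$. The $z$-component of $\dF$ is $g'(t)(x-t^k)^2$. Let $\rho_i$
stand for $\sigma_i$ if $k=2$ and for $\theta_i$ if $k=3$. For $g=1$ and $g=t$,
the computed values of $z$ are
\[
h^{2k+1}\sum_i\pi_id_i\rho_i^2\qquad\text{and}\qquad
h^{2k+2}\sum_i\pi_i(d_ic_i-e_i)\rho_i^2 .
\]
Thus order $2k+1$ forces $d_i\rho_i=0$ for all $i$, and order $2k+2$ forces
$e_i\rho_i=0$ as well.

Now eliminate by substitution all stages with $d_i=e_i=0$. By consistency, some
stages remain. They again satisfy a system of the form \eqref{res}, with the same
$c_i,d_i,e_i,\sigma_i,\theta_i$, and strict triangularity of $P$ is preserved. If
the order is at least six, all $\sigma_i$ in this system vanish. By \eqref{sigma},
\begin{equation}\label{balanced}
e_i=\tfrac12m_2(i)\qquad\text{for all } i .
\end{equation}

Suppose the order is at least eight. Then all $\theta_i$ vanish too, and
\eqref{theta} gives $m_3(i)=0$ for all $i$. Choose $i$ with $c_i$ maximal. All
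terms of $m_3(i)$ are non-negative, so $c_j=c_i$ whenever $p_{ij}>0$. Hence
$d_i=e_i=0$, a contradiction.

Suppose instead that the method is diagonally implicit and has order at least
seven. The first stage has $y_0$ as its only input, so $m_k(1)=d_1^k$. By
\eqref{balanced}, $e_1=d_1^2/2$, and therefore $d_1>0$. But \eqref{theta} gives
$\theta_1=-d_1^3$, which contradicts $d_1\theta_1=0$.
\end{proof}

\begin{rem}
Fully implicit methods can avoid the last obstruction. Consider
\begin{equation}\label{three}
\begin{aligned}
y_1&=\tfrac23y_0+\tfrac13y_3-\tfrac19h^2\dF(y_1),\\
y_2&=\tfrac12y_1+\tfrac12y_3-\tfrac1{18}h^2\dF(y_2),\\
y_3&=y_2+\tfrac13hF(y_3)-\tfrac1{18}h^2\dF(y_3).
\end{aligned}
\end{equation}
This method satisfies \eqref{balanced}, with $c=(\frac13,\frac23,1)$ and
$\theta=(\frac2{27},\frac1{27},0)$. Hence $d_i\theta_i=0$ for all $i$. As in the
two-stage family of \cite{ketcheson}, the early stages draw on a later one and
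use the companion operator to do so.
\end{rem}

\section{Implicit methods of orders six and seven}\label{sec:exist}
In this section we prove Theorem~\ref{thm:exist}. We impose the conditions found
in Section~\ref{sec:barrier} and show that the errors of the resulting methods
form a convex set. We then show that no hyperplane supports this set at the
origin. Separation and dilation arguments of this kind are familiar from control
theory \cite{sussmann}, which has also been applied to the order of splitting
methods \cite{beauchard}.

\subsection{Formal errors}
A \emph{scheme} is a system \eqref{res} with one stage marked as its output. The
abscissa of the output may be any positive number, and we call it the
\emph{length} of the scheme. A scheme is \emph{balanced} if \eqref{balanced}
holds. We work with two classes:
\begin{itemize}
\item $\cS_6$ consists of the balanced schemes with $P$ strictly lower triangular;
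\item $\cS_7$ consists of the balanced schemes with $d_i\theta_i=0$ for all $i$.
\end{itemize}
Fix $p\in\{6,7\}$. We describe the errors by a linear recursion, in the manner of
Albrecht \cite{albrecht}.

Let $u$ be the exact solution with $u(0)=y_0$, and put $L(t)=F'(u(t))$. The
Jacobian of $\dF$ at $u(t)$ is $K=L'+L^2$. Consider the vector space whose basis
consists of the formal words
\[
L^{(j_1)}\cdots L^{(j_l)}u^{(k)},\qquad l\ge0,\ k\ge3 .
\]
Such a word has degree $k+\sum_i(j_i+1)$, and words of degree greater than $p$ are
set to zero. Let $\partial$ be formal differentiation, let $L$ and $K$ act by left
multiplication, and put $D=\partial-L$. The operators $\partial,L,D$ raise the
degree by one, and $K$ raises it by two. The dilation $\delta_t$ multiplies words
of degree $k$ by $t^k$.

We write $w[t]$ for the value of $w$ at time $th$, with each word of degree $k$
multiplied by $h^k$. By Taylor's theorem,
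$w[t+x]=(\exp(x\partial)w)[t]+\Oh(h^{p+1})$.

The \emph{errors} $\ep_i$ of a balanced scheme are defined by $\ep_0=0$ and
\begin{equation}\label{rec}
(I-d_iL+e_iK)\,\ep_i=\sum_jp_{ij}\exp\bigl((c_j-c_i)\partial\bigr)\ep_j
 +\sum_{k=3}^p\frac{(-1)^km_k(i)}{k!}\,u^{(k)} .
\end{equation}
Since $I-P$ is invertible, this system can be solved uniquely, one degree at a
time. Let $\theta(w)$ be six times the coefficient of $u'''$ in $w$. Comparison
with \eqref{theta} shows that $\theta(\ep_i)=\theta_i$.

Define $W=W_3\oplus\dots\oplus W_p$ by $W_2=0$, $W_3=\operatorname{span}\{u'''\}$
and
\begin{equation}\label{Wk}
W_k=\partial W_{k-1}+KW_{k-2}+LW_{k-1}\qquad(4\le k\le p),
\end{equation}
where the last summand is omitted if $p=7$ and $k=4$.

\begin{lem}\label{lem:error}
For a scheme in $\cS_p$ we have $\ep_i\in W$ and
$y_i=u(c_ih)+\ep_i[c_i]+\Oh(h^{p+1})$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{rec} by induction on the degree. For $p=7$ we
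use that $d_i\ep_i$ has no term of degree three.

For the second claim, insert $u(c_ih)+\ep_i[c_i]$ into \eqref{res} and linearize
$F$ and $\dF$ about $u(c_ih)$. The terms in $u'$ and $u''$ cancel, because
$m_1(i)=d_i$ and $m_2(i)=2e_i$. The other terms, apart from the linearization
error, cancel up to $\Oh(h^{p+1})$ by \eqref{rec}. The linearization error is
$(hd_i+h^2e_i)\,\Oh(|\ep_i[c_i]|^2)$. This is always $\Oh(h^7)$, and it is
$\Oh(h^8)$ when $d_i\theta_i=0$. Since $I-P$ is invertible, a residual of size
$\Oh(h^{p+1})$ gives an error of the same size.
\end{proof}

Let $\E\subset W$ be the set of output errors of the schemes of length one in
$\cS_p$, and let $\cE$ be its closure. Theorem~\ref{thm:exist} will follow once we
show that $0\in\E$. Replacing $(d_i,e_i)$ by $(td_i,t^2e_i)$ shows that the output
errors of the schemes of length $t$ form the set $\delta_t\E$.

\subsection{Operations on schemes}

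\begin{lem}\label{lem:ops}
The set $\E$ has the following properties.
\begin{enumerate}
\item[(a)] It is convex.
\item[(b)] We have $0\in\cE$ and $\delta_t\cE\subset\cE$ for $0<t\le1$.
\item[(c)] Let $\ep\in\E$, and assume $\theta(\ep)=0$ if $p=7$. Then
$\exp(-D/2)\,\delta_{1/2}\ep\in\cE$.
\item[(d)] The functional $\theta$ takes both signs on $\E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), run two schemes side by side and append a stage with $d_i=e_i=0$ that
averages their outputs. This stage is balanced, since its inputs have equal
abscissae.

Next we consider composition. Suppose that a scheme with output error $\ep'$ is
started from the output of another scheme, whose error is $\ep$. The result is
balanced, because the moments involve only differences of abscissae. Each
$\theta_i$ of the second scheme increases by $\theta(\ep)$. So the composition
lies in $\cS_p$, provided that $\theta(\ep)=0$ when $p=7$. By linearity of
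\eqref{rec}, its output error is $\ep'+T\ep$, where the operator $T$ depends only
on the second scheme.

Let $B$ be the scheme $y_1=y_0+hF(y_1)-\frac12h^2\dF(y_1)$ if $p=6$, and the
scheme \eqref{three} if $p=7$. Scale $B$ to length $\lambda$. Its error is then
$\Oh(\lambda^3)$. The homogeneous part of \eqref{rec} with $\ep_0=\ep$ has the
solution $\ep_i=\ep-c_iD\ep+\Oh(\lambda^2)$, so $T=I-\lambda D+\Oh(\lambda^2)$.
Let $B_N(t)$ be the composition of $N$ copies of length $t/N$. It lies in $\cS_p$,
and its output has $\theta=0$ when $p=7$. As $N\to\infty$, its error tends to zero
and its operator $T$ tends to $\exp(-tD)$.

Hence $0\in\cE$. The rest of (b) follows by running $B_N(1-t)$ before a scheme of
length $t$. Part (c) follows by running $B_N(1/2)$ after a scheme of length $1/2$.

For (d), let $a>1$ and let $\hat y$ be the output of $B_N(a)$. The stage
\[
y=\Bigl(1-\frac1a\Bigr)y_0+\frac1a\,\hat y-\frac{a-1}2h^2\dF(y)
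\]
is balanced, with abscissa one, $d=0$ and $m_3=(a-1)(2-a)$. Its value of $\theta$
tends to $(a-1)(a-2)$ as $N\to\infty$. Take $a=3/2$ and $a=3$.
\end{proof}

The next lemma is the heart of the proof. The operator $-\dF$ allows us to solve a
two-point boundary value problem for $y''=\dF(y)$ monotonically. This carries an
error from a later time back to an earlier one, along a route that differs from
the flow of \eqref{ode}.

\begin{lem}\label{lem:bvp}
There is a linear operator $U$ on $W$ such that $U\delta_2\cE\subset\cE$ and
\begin{equation}\label{U}
U=\tfrac12I+\tfrac12\partial+\tfrac14(\partial^2-K)
 +(\text{terms that raise the degree by three or more}).
\end{equation}
\end{lem}

\begin{proof}
Let $y_{2N}$ be the output of a scheme in $\cS_p$ of length two, with error $\ep$.
Put $t_j=j/N$. For $0<j<2N$, let $y_j^{(0)}$ be the output of $B_1(t_j)$. Keeping
$y_0$ and $y_{2N}$ fixed, append the stages
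\[
y_j^{(\nu+1)}=\tfrac12\bigl(y_{j-1}^{(\nu)}+y_{j+1}^{(\nu)}\bigr)
 -\frac{h^2}{2N^2}\dF\bigl(y_j^{(\nu+1)}\bigr),\qquad\nu=0,1,2,\dots
\]
These stages are balanced, have $d=0$ and abscissa $t_j$, and depend only on
stages already defined. So finitely many sweeps give a scheme in $\cS_p$.

By \eqref{rec}, the errors obey an affine iteration in $\nu$. Its matrix is block
triangular with respect to the degree. Each diagonal block consists of copies of
the Jacobi matrix, whose spectral radius is $\cos(\pi/2N)<1$. Thus the errors
converge to limits $\ep_j$, and $\ep_N\in\cE$.

Put $z_j=\exp((t_j-1)\partial)\ep_j$ and
$K(t)=\exp((t-1)\partial)K\exp((1-t)\partial)$. Here $m_3=0$ and $m_k=\Oh(N^{-4})$
for $k\ge4$, so \eqref{rec} becomes
\[
N^2(z_{j-1}-2z_j+z_{j+1})=K(t_j)z_j+\Oh(N^{-2}),\qquad
z_0=0,\quad z_{2N}=\exp(\partial)\ep .
\]
In each degree, the right-hand side involves only components of lower degree. By
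induction on the degree and the discrete maximum principle, $z_j-z(t_j)\to0$
uniformly as $N\to\infty$, where
\[
z''=K(t)z,\qquad z(0)=0,\quad z(2)=\exp(\partial)\ep .
\]
Define $U\ep=z(1)$. Then $U\ep\in\cE$, and so $U\delta_2\cE\subset\cE$ by
continuity. The operator $U$ is built from $\partial$ and $K$, so it maps $W$ into
itself. Up to terms that raise the degree by three or more,
\[
z(t)=\frac t2\exp(\partial)\ep+\frac{t^3-4t}{12}K\ep .
\]
Setting $t=1$ gives \eqref{U}.
\end{proof}

\subsection{The separation argument}
We state the following elementary fact in general terms, because it is needed
again in Section~\ref{sec:imex}.

\begin{lem}\label{lem:sep}
Let $W=\bigoplus_kW_k$ be a finite-dimensional graded space with dilations
$\delta_t$. Let $\E\subset W$ be nonempty and convex, with $\delta_t\cE\subset\cE$
for $0<t\le1$. If $0$ is not an interior point of $\E$, then there are a degree
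$k$ and a linear functional $\ell\ne0$ such that
\begin{enumerate}
\item[(i)] $\ell\ge0$ on $\E$, and $\ell$ vanishes on $W_j$ for $j\ne k$;
\item[(ii)] every linear functional that is non-negative on $\E$ vanishes on $W_j$
for $j<k$.
\end{enumerate}
\end{lem}

\begin{proof}
By the separation theorem, some nonzero functional is non-negative on $\E$. Let
$k$ be the least degree in which any such functional $\ell_0$ has a nonzero
component. Take $\ell=\lim_{t\to0}t^{-k}\ell_0\delta_t$.
\end{proof}

\begin{prop}\label{prop:all}
For $p=6$ and for $p=7$, we have $\E=W$.
\end{prop}

\begin{proof}
Suppose that $0$ is not an interior point of $\E$, and take $k$ and $\ell$ from
Lemma~\ref{lem:sep}. By Lemma~\ref{lem:ops}(d), $k\ge4$.

The functional $\ell U\delta_2$ is non-negative on $\E$, so it vanishes on
$W_{k-1}$ and $W_{k-2}$. By \eqref{U}, this means that $\ell\partial=0$ on
$W_{k-1}$ and $\ell(\partial^2-K)=0$ on $W_{k-2}$. Since
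$\partial W_{k-2}\subset W_{k-1}$, we obtain
\begin{equation}\label{kill}
\ell=0\quad\text{on }\ \partial W_{k-1}+KW_{k-2}.
\end{equation}
If $p=7$ and $k=4$, this contradicts $\ell\ne0$. In the other cases we use
$\ell'=\ell\exp(-D/2)\delta_{1/2}$.

If $p=6$, then $\ell'\ge0$ on $\E$ by Lemma~\ref{lem:ops}(c), so $\ell'$ vanishes
on $W_{k-1}$.

If $p=7$ and $k\ge5$, define $\ell'$ by the same formula on the $D$-invariant
space $W_4\oplus\dots\oplus W_7$, and by zero on $W_3$. By
Lemma~\ref{lem:ops}(c), the planar convex set
$\{(\theta(\ep),\ell'(\ep)):\ep\in\E\}$ misses the ray $\{0\}\times(-\infty,0)$.
Hence $\lambda\theta+\mu\ell'\ge0$ on $\E$ for some $(\lambda,\mu)\ne0$ with
$\mu\ge0$. Lemma~\ref{lem:ops}(d) excludes $\mu=0$. Since $k-1\ge4$, property (ii)
again shows that $\ell'$ vanishes on $W_{k-1}$.

In both cases $\ell D=0$ on $W_{k-1}$. As $L=\partial-D$, it follows from
\eqref{kill} and \eqref{Wk} that $\ell$ vanishes on $W_k$, a contradiction. Thus
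$\E$ contains a neighborhood of $0$.

Finally, the eigenvalues of $U\delta_2$ are the numbers $2^{j-1}$ with
$3\le j\le p$, and these all exceed one. Every $w\in W$ is therefore the image,
under some power of $U\delta_2$, of a point in that neighborhood. Hence $\cE=W$,
and a dense convex subset of $W$ is all of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition~\ref{prop:all}, some scheme of length one in $\cS_p$ has output
error zero. It has order $p$ by Lemma~\ref{lem:error}, and $\C=\infty$ by
Lemma~\ref{lem:form}. For $p=6$ it is diagonally implicit.
\end{proof}

\section{IMEX methods}\label{sec:imex}
In this section we prove Theorem~\ref{thm:imex}, using
Proposition~\ref{prop:all} to treat the stiff term. Put $f=H+F$, and let $u$ now
solve $u'=f(u)$.

Each stage of \eqref{imex} has a B-series in the elementary differentials of $H$
and $F$; see \cite{HLW}. We identify the stage with this series, truncated after
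$h^4$. The series begins with $y_0+h(\hat c_iH+c_iF)$, and we call $(\hat c_i,c_i)$
the abscissae. A stage is \emph{aligned} if $\hat c_i=c_i$. We consider only
schemes \eqref{imex} in which $H$ is evaluated at aligned stages.

Define spaces of formal elementary differentials by
\begin{align*}
V_1&=\langle H,F\rangle=\langle f,F\rangle,\\
V_2&=\langle H'f\rangle+F'V_1,\\
V_3&=\langle H''(f,f)\rangle+H'V_2+F''(V_1,V_1)+F'V_2,\\
V_4&=\langle H'''(f,f,f)\rangle+H''(f,V_2)+H'V_3
 +F'''(V_1,V_1,V_1)+F''(V_1,V_2)+F'V_3,
\end{align*}
where linear spans are understood. Taylor expansion and induction on $k$ show that
the coefficient of $h^k$ in every stage, and in $u(th)$, lies in $V_k$. Alignment
is what makes $f$ the only first order argument of the derivatives of $H$.

Put $\partial w=w'f$ and $Dw=\partial w-f'w$. Then $\partial V_k\subset V_{k+1}$,
so the coefficients remain in $V_k$ when a series is re-expanded about $u(h)$. We
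use $w[t]$ and $\delta_t$ as before. A stage with abscissae $(1,1)$ equals
$u(h)+\ep[1]$ for some $\ep\in W:=V_2\oplus V_3\oplus V_4$. In this section, $\E$
denotes the set of all such errors. It is convex, by averaging.

Call a series \emph{attainable} if it is a limit of stages that have the same
abscissae as the series. A stage depends continuously on its inputs. So attainable
series may serve as inputs to further stages, provided that $H$ is evaluated only
at aligned ones, and the result is again attainable.

Repeating the first order step $y=y_0+\lambda hH(y_0)+\lambda hF(y)$ with
$\lambda\to0$ shows that $u(th)$ is attainable for every $t>0$. Placing the exact
flow before or after a scheme gives
\begin{equation}\label{imexops}
\delta_t\cE\subset\cE\quad(0<t\le1),\qquad\exp(-D/2)\,\delta_{1/2}\cE\subset\cE .
\end{equation}
For the second inclusion, note that the flow propagates $\ep$ linearly up to terms
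of size $h\,|\ep[t]|^2=\Oh(h^5)$. The linearized flow takes $w[t]$ to
$(\exp(-xD)w)[t+x]$.

Let $F^{[k]}$ denote the elementary differential expression for the $k$th
derivative of a solution of $v'=F(v)$. Thus $F^{[2]}=\dF$ and
\[
F^{[3]}=F''(F,F)+F'\dF,\qquad F^{[4]}=F'''(F,F,F)+3F''(F,\dF)+F'F^{[3]} .
\]

\begin{lem}\label{lem:steps}
Let $y$ be attainable and aligned, let $\lambda$ be real, and let $j\in\{3,4\}$.
Then the following series are attainable:
\begin{align}
Y&=y+hH(y),\label{stepH}\\
Y&=y+hF(y)+\tfrac12h^2\dF(y)+\lambda h^jF^{[j]}(y).\label{stepF}
\end{align}
\end{lem}

\begin{proof}
The first is a stage of the form \eqref{imex}. For the second, let $v$ solve
$v'=F(v)$ with $v(0)=y$. Up to $\Oh(h^5)$, the series \eqref{stepF} differs from
$v(h)$ by a linear combination of $h^3v'''(h)$ and $h^4v''''(h)$. By
Proposition~\ref{prop:all} with $p=6$, some diagonally implicit scheme \eqref{res}
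has exactly this error. Start that scheme from $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imex}]
It suffices to show that $0$ is an interior point of $\E$. Suppose that it is not,
and take $k\in\{2,3,4\}$ and $\ell$ from Lemma~\ref{lem:sep}. For a series $Y$,
let $Y_k\in V_k$ be its coefficient of $h^k$ when it is expanded about $u(h)$. We
claim that
\begin{equation}\label{key}
\ell(Y_k)\ge0\qquad\text{for every attainable $Y$, whatever its abscissae.}
\end{equation}
Let $Y$ have abscissae $(\hat c,c)$ and fix $\beta>\max(\hat c,c)$. For small
$\eta>0$, put $\bar y=u((1-\beta\eta)h)$ and form the stage
\[
y=(1-\eta)\bar y+\eta Y+h\,qH(\bar y)+h\,dF(y).
\]
Choose $q$ and $d$ so that its abscissae are $(1,1)$. Both are then positive and
of size $\Oh(\eta)$. Since $k\ge2$, we have $y_k=\eta Y_k+\Oh(\eta^2)$. The error
of $y$ lies in $\cE$, and \eqref{key} follows as $\eta\to0$.

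\emph{The case $k=2$.} Apply \eqref{key} to \eqref{stepH} and \eqref{stepF} with
$y=u(th)$ and $\lambda=0$. For all $t>0$ this gives
\begin{align*}
\tfrac12(t-1)^2\ell(\partial f)+(t-1)\ell(H'f)&\ge0,\\
\tfrac12(t-1)^2\ell(\partial f)+(t-1)\ell(F'f)+\tfrac12\ell(\dF)&\ge0 .
\end{align*}
Taking $t=1$ gives $\ell(\dF)\ge0$. The stage $y=u(h)-h^2\dF(y)$ gives
$\ell(\dF)\le0$. Letting $t\to1$ from either side now shows that
$\ell(H'f)=\ell(F'f)=0$. Since $H'f$, $F'f$ and $\dF$ span $V_2$, this contradicts
$\ell\ne0$.

\emph{The cases $k=3$ and $k=4$.} Apply \eqref{key} to \eqref{stepF} with
$y=u(h)$, $j=k$ and arbitrary $\lambda$. This gives $\ell(F^{[k]})=0$.

Next take $y=u(h)+\ep[1]$ with $\ep\in\E$, and $\lambda=0$. Terms quadratic in
$\ep$ are $\Oh(h^5)$, so \eqref{key} gives
\[
\ell(\ep+H'\ep)\ge0,\qquad\ell\bigl(\ep+F'\ep+\tfrac12\dF'\ep\bigr)\ge0 ,
\]
where $\dF'w=F''(F,w)+F'F'w$. By \eqref{imexops}, we also have
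$\ell(\exp(-D/2)\delta_{1/2}\ep)\ge0$. Apply property (ii) of Lemma~\ref{lem:sep}
to these three functionals of $\ep$. It shows that $\ell$ vanishes on
\[
H'V_{k-1},\quad F'V_{k-1},\quad DV_{k-1},\quad\text{and, if $k=4$,}\quad\dF'V_2 .
\]
Since $\partial=D+H'+F'$, it vanishes on $\partial V_{k-1}$ as well. We write
$\equiv$ for equality modulo subspaces on which $\ell$ is already known to vanish.

Let $k=3$. For $a\in V_1$ we have
\[
\partial(H'f)\equiv H''(f,f),\qquad\partial(F'a)\equiv F''(f,a),\qquad
F^{[3]}\equiv F''(F,F).
\]
As $V_1=\langle f,F\rangle$, it follows that $\ell$ vanishes on $V_3$.

Let $k=4$. For $w\in V_2$ we have
\[
\partial(H'w)\equiv H''(f,w),\qquad\partial(F'w)\equiv F''(f,w),\qquad
\dF'w\equiv F''(F,w).
\]
So $\ell$ vanishes on $H''(f,V_2)$ and $F''(V_1,V_2)$. For $a,b\in V_1$ we then have
\[
\partial\bigl(H''(f,f)\bigr)\equiv H'''(f,f,f),\qquad
\partial\bigl(F''(a,b)\bigr)\equiv F'''(f,a,b),\qquad F^{[4]}\equiv F'''(F,F,F).
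\]
Hence $\ell$ vanishes on $V_4$. In each case we have contradicted $\ell\ne0$.
\end{proof}

\begin{rem}
The asymptotic preserving methods of \cite{GGHS} have an implicit term in every
stage. This can also be arranged at order four. Choose finitely many schemes such
that $0$ is interior to the convex hull of their errors, and average their outputs
in a final stage. Replace $y_0$ by a first stage that copies it, and increase
every $e_i$ by $\kappa>0$. The abscissae do not change, so the error stays in $W$.
For $\kappa=0$, the error is an affine function of the averaging weights that maps
onto $W$ and vanishes at some positive weights. By the implicit function theorem,
it also vanishes at some positive weights when $\kappa$ is small.
\end{rem}

\section{Methods with finite SSP coefficient}\label{sec:finite}
When $\C$ is finite, a stage may use $F$ and $-\dF$ at every other stage. This is
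enough to reach any stage order.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $c_j=j/s$ for $1\le j\le s$, and let $\mathcal P$ be the space of polynomials
of degree less than $p$. We claim that, for large $s$, every nonzero
$g\in\mathcal P$ with $g(c_j)\ge0\ge g'(c_j)$ for all $j$ satisfies
$\int_0^{c_i}g>0$ for all $i$.

If not, normalize a sequence of counterexamples and let $s\to\infty$ along a
subsequence. We obtain a nonzero polynomial $g$ that is non-negative and
non-increasing on $[0,1]$, and a point $x\in[0,1]$ with
$\int_0^1g(xt)\,dt\le0$. This is impossible, because $g(0)>0$.

By duality, the functional $g\mapsto\int_0^{c_i}g$ is interior to the cone
generated by the functionals $g\mapsto g(c_j)$ and $g\mapsto-g'(c_j)$. Hence there
are coefficients $a_{ij}>0$ and $\dot a_{ij}<0$ with
\[
\int_0^{c_i}g(t)\,dt=\sum_{j=1}^s\bigl(a_{ij}g(c_j)+\dot a_{ij}g'(c_j)\bigr)
\qquad(g\in\mathcal P,\ 1\le i\le s).
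\]
The values $u(c_ih)$ then satisfy \eqref{butcher} up to $\Oh(h^{p+1})$. As $c_s=1$,
the method has order at least $p$.

Put $Q=(I+\rho A-\rho^2\dA)^{-1}$. For small $\rho>0$, the matrices
$\alpha=\rho QA$ and $\dot\alpha=-\rho^2Q\dA$ and the row sums of $Q$ are all
positive. So \eqref{sspform} holds with $\rho$ in place of $r$. The composition of
$N$ steps of size $h/N$ has the same order and satisfies $\C\ge N\rho$. Choose
$N\ge r/\rho$.
\end{proof}

\section{Discussion}\label{sec:discussion}
The order four reached in \cite{GGHS} is not the limit for unconditionally SSP
two-derivative methods. The limit is six for diagonally implicit methods and seven
in general, and the corresponding limit for IMEX methods is four. The schemes of
Section~\ref{sec:exist} share a feature with the downwind methods of \cite{ketcheson}:
an operator that is dissipative with the opposite sign lets a stage take
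information from a later time without losing monotonicity.

Two limitations should be noted. First, we have not computed coefficients for the
new methods or tested them numerically. The proofs do suggest a procedure, namely
to generate schemes by the operations above and find averaging weights by linear
programming. Second, Theorem~\ref{thm:barrier} concerns the standard SSP
coefficient defined by \eqref{sspform}. It does not rule out higher order for
problems with more structure than \eqref{FE} and \eqref{BD}.

The following questions remain:
\begin{itemize}
\item How many stages does an unconditionally SSP method of order five, six or
seven need?
\item How large can $r/s$ be for a fourth order IMEX method?
\item What is the maximal order when three or more derivat ives are used?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{albrecht}
P.~Albrecht.
\newblock A new theoretical approach to Runge--Kutta methods.
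\newblock {\em SIAM J. Numer. Anal.}, 24:391--406, 1987.

\bibitem{beauchard}
K.~Beauchard, A.~Laurent, and F.~Marbach.
\newblock Control theory and splitting methods.
\newblock Preprint, 2024.

\bibitem{review}
S.~Gottlieb and Z.~J. Grant.
\newblock A review of high order strong stability preserving two-derivative
explicit, implicit, and IMEX methods.
\newblock arXiv:2412.15142, 2024.

\bibitem{gottlieb2026}
S.~Gottlieb, Z.~Grant, L.~Horesh, L.~L\'oczi, A.~Shinnar, and B.~Trager.
\newblock A stability order barrier and SSP bound for Runge--Kutta methods with
non-negative coefficients: AI-assisted proofs.
\newblock arXiv:2611.07981, 2026.

\bibitem{GGHS}
S.~Gottlieb, Z.~J. Grant, J.~Hu, and R.~Shu.
\newblock High order strong stability preserving multi-derivative implicit and
IMEX Runge--Kutta methods with asymptotic preserving properties.
\newblock {\em SIAM J. Numer. Anal.}, 60:423--449, 2022. arXiv:2102.11939.

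\bibitem{GGS}
Z.~Grant, S.~Gottlieb, and D.~C. Seal.
\newblock A strong stability preserving analysis for multistage two-derivative
time-stepping schemes based on Taylor series conditions.
\newblock arXiv:1804.10526, 2018.

\bibitem{HLW}
E.~Hairer, C.~Lubich, and G.~Wanner.
\newblock {\em Geometric Numerical Integration}.
\newblock Springer, second edition, 2006.

\bibitem{ketcheson}
D.~I. Ketcheson.
\newblock Step sizes for strong stability preservation with downwind-biased
operators.
\newblock arXiv:1105.5798, 2011.

\bibitem{kraaijevanger}
J.~F. B.~M. Kraaijevanger.
\newblock Contractivity of Runge--Kutta methods.
\newblock {\em BIT}, 31:482--528, 1991.

\bibitem{ruuth}
S.~J. Ruuth and R.~J. Spiteri.
\newblock Two barriers on strong-stability-preserving time discretization methods.
\newblock {\em J. Sci. Comput.}, 17:211--220, 2002.

\bibitem{spijker}
M.~N. Spijker.
\newblock Contractivity in the numerical solution of initial value problems.
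\newblock {\em Numer. Math.}, 42:271--290, 1983.

\bibitem{sussmann}
H.~J. Sussmann.
\newblock A general theorem on local controllability.
\newblock {\em SIAM J. Control Optim.}, 25:158--194, 1987.

\bibitem{weng}
Z.~Weng, H.~Yu, and Q.~Zhu.
\newblock Phase-type representations for strong stability preserving Runge--Kutta
methods.
\newblock arXiv:2610.37425, 2026.

\end{thebibliography}

\end{document}
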